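\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}
\title{The maximal number of foci of a planar polynomial vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real planar polynomial vector field of degree $n$ has at most $n(n+1)/2$ nodes and foci, and a classical theorem says that a quadratic field has at most two foci. We show that the quadratic case is the only exception: for every $n\neq 2$, the maximal number of foci is $n(n+1)/2$. For $n\geq 3$, we also determine which numbers of saddles, nodes, and foci can coexist in a field with $n^2$ real equilibria. Finally, we prove that the maximal number of equilibria with purely imaginary eigenvalues is $n(n+1)/2-1$ for all $n\geq 2$, so that a bound of Cima, Gasull, and Ma\~nosas is attained by such equilibria.
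\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the equilibria of vector fields $X=(P,Q)$ on $\R^2$, where $P$ and $Q$ are real polynomials of degree at most $n$. A non-degenerate equilibrium is a {\it saddle} or an {\it antisaddle} according to whether its Jacobian determinant is negative or positive. An antisaddle is a {\it node} if its eigenvalues are real and a {\it focus} otherwise. A focus is {\it weak} if its eigenvalues are purely imaginary and {\it strong} otherwise. In particular, we count non-degenerate centers among the weak foci. Throughout, we write
\[N_n=\frac{n(n+1)}{2}.\]
The following two facts are classical.

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(See \cite{Kho79,CL89}.)} The maximal number of antisaddles of a field of degree at most $n$ is $N_n$.
\item \textup{(See \cite{Ber60,Cop66}.)} A quadratic field has at most two foci.
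\end{enumerate}
\end{thm}

Thus a quadratic field with three antisaddles always has a node. One is led to ask how many foci a field of degree $n$ can have, and whether nodes are again unavoidable. If $h$ has degree $n$ and $n$ distinct real roots, then the Hamiltonian field $(h(y),-h(x))$ has $\lfloor(n^2+1)/2\rfloor$ centers. To our knowledge, this is the best published lower bound in general degree, both for foci and for weak foci. For weak foci and $n\geq 2$, an argument of Cima, Gasull, and Ma\~nosas~\cite{CGM93a} lowers the upper bound to $N_n-1$. In both problems the gap is roughly $n/2$. We close both gaps in every degree.

\begin{thm}\label{thm:foci}
For every $n\geq 1$ with $n\neq 2$, the maximal number of foci of a field of degree at most $n$ is $N_n$. The maximum is attained by a field whose foci are all strong.
\end{thm}

In fact, from degree three on, the distinction between nodes and foci imposes no restriction on fields with $n^2$ real equilibria.

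\begin{thm}\label{thm:coexist}
Let $n\geq 3$, and let $s,\nu,\varphi$ be non-negative integers with $s+\nu+\varphi=n^2$. There is a field of degree $n$ with $s$ saddles, $\nu$ nodes, and $\varphi$ foci if and only if
\[|\nu+\varphi-s|\leq n.\]
In that case the foci may all be taken to be strong.
\end{thm}

\begin{thm}\label{thm:weak}
For every $n\geq 2$, the maximal number of weak foci of a field of degree at most $n$ is $N_n-1$.
\end{thm}

The upper bounds come from the diagonal quadratic form whose entries are the Jacobian determinants at the equilibria. For Theorems~\ref{thm:foci} and~\ref{thm:coexist}, we start from the field tangent to a pencil of curves with only real singular points. Its nodes have scalar linear part, so an arbitrarily small rotation of the field turns them into foci. A perturbation of size $\eps$ brings the missing equilibria in from infinity, and a rotation through an angle of about $\eps^{3/4}$ then makes all the antisaddles foci at once. For Theorem~\ref{thm:weak}, we place all but one of the antisaddles at points where the curve $P=0$ has a horizontal tangent, and we make $Q$ small.

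Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:upper} contains the upper bounds. We construct the pencils in Section~\ref{sec:pencils} and use them in Section~\ref{sec:nonodes} to prove Theorems~\ref{thm:foci} and~\ref{thm:coexist}. Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}. We end in Section~\ref{sec:examples} with an explicit cubic field having six foci.

\subsection{Related work}
The closest earlier work is that of Cima, Gasull, and Ma\~nosas. They used the Euler--Jacobi formula to bound the number of centers by $N_n-1$~\cite{CGM93a}, and they showed that the maximal number of centers of a Hamiltonian field is $\lfloor(n^2+1)/2\rfloor$~\cite{CGM93b}. Gasull~\cite{Gas21} asks for the maximal number of centers of a general field of degree $n\geq 4$. We do not answer that question. Theorem~\ref{thm:weak} shows that the bound $N_n-1$ cannot be lowered by any argument that uses only the linear part at each center.

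Itenberg and Shustin~\cite{IS00} adapted Viro's patchworking to vector fields and studied the coexistence of saddles, sinks, and sources. Our use of several separated scales is in the spirit of their method. Rotated vector fields go back to Duff~\cite{Duf53}. Section~\ref{sec:weak} combines Harnack's device of perturbing the union of a curve and a line with the familiar occurrence of Hopf points near the folds of a slow--fast system (see e.g.~\cite{KS01}).

\section{Notation and conventions}\label{sec:notation}
All polynomials have real coefficients, and $\mc{P}_m$ is the space of polynomials in $x,y$ of degree at most $m$. Note that $\dim\mc{P}_{n-1}=N_n$.

\subsection{Equilibria}
We write $\mathrm{d}X$ for the Jacobian matrix of $X=(P,Q)$ and $J=P_xQ_y-P_yQ_x$ for its determinant. If a field of degree at most $n$ has $n^2$ non-degenerate zeros, then by B\'ezout's Theorem it has degree exactly $n$ and no other zeros.

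We will use the implicit function theorem in the following form without further comment. If a polynomial map $\R^2\to\R^2$ depends smoothly on a parameter $t$, then a non-degenerate zero at $t=0$ persists for small $t$, and its position and Jacobian matrix change by $O(t)$.

\subsection{The chart at infinity}
On $\{x\neq 0\}$ we use the coordinates $u=y/x$ and $w=1/x$. To a field $X=(P,Q)$ of degree at most $m$ we attach the polynomials
\begin{align}\label{eq:AB}
A(u,w)=w^m(Q-uP),\qquad B(u,w)=w^mP.
\end{align}
Then $X=w^{1-m}(A\,\partial_u-wB\,\partial_w)$. The zeros of $X$ in this chart are the solutions of $A=B=0$ with $w\neq 0$. At such a zero,
\begin{align}\label{eq:trdet}
\tr(w^{m-1}\mathrm{d}X)=A_u-wB_w,\qquad \det(w^{m-1}\mathrm{d}X)=w(A_wB_u-A_uB_w).
\end{align}

\subsection{Rotations}
Let $\rho=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\theta\in\R$, the field
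\[X^\theta=(I+\theta\rho)X=(P-\theta Q,\ Q+\theta P)\]
has the same zeros as $X$. For a $2\times 2$ matrix $M$, put $M^\theta=(I+\theta\rho)M$ and $\rot M=M_{21}-M_{12}$. Then
\begin{align}\label{eq:rot}
\tr M^\theta=\tr M-\theta\rot M,\qquad\det M^\theta=(1+\theta^2)\det M.
\end{align}
In particular, $X$ and $X^\theta$ have the same saddles and the same antisaddles.

\begin{lem}\label{lem:rotation}
Let $M$ be a real $2\times 2$ matrix depending on $\eps>0$, and let $\theta=\eps^{3/4}$. Suppose that one of the following holds as $\eps\to 0$.
\begin{enumerate}[(a)]
\item $M=I+O(\eps)$.
\item $M=I+K+O(\eps)$, where $K$ is a fixed nilpotent matrix with $\rot K>0$.
\item $M$ is bounded, $\det M>0$, and $(\tr M)^2+\eps^{3/2}=o(\det M)$.
\end{enumerate}
Then for small $\eps$, every non-zero real multiple of $M^\theta$ has non-real eigenvalues.
\end{lem}
\begin{proof}
In case (a), we have $M^\theta=I+\theta(\rho+O(\eps^{1/4}))$, and $\rho$ has non-real eigenvalues. In case (b), Equation~\ref{eq:rot} gives
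\[(\tr M^\theta)^2-4\det M^\theta=-4\theta\rot K+O(\theta^2+\eps)<0.\]
In case (c), it gives $(\tr M^\theta)^2=O((\tr M)^2+\theta^2)=o(\det M^\theta)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
The bounds in this section are known. We derive them from an interpolation lemma, which we will need again in Section~\ref{sec:weak}. For generic fields the lemma follows from the Euler--Jacobi formula as in~\cite{CGM93a}. To avoid hypotheses at infinity, we use the B\'ezoutian instead (see~\cite{BCRS96}), splitting its monomials by degree as in~\cite{CLP17}.

\begin{lem}\label{lem:interpolation}
Let $\Sigma$ be a finite set of antisaddles of a field of degree at most $n$. Then the restriction map $\mc{P}_{n-1}\to\R^\Sigma$ is surjective. In particular $|\Sigma|\leq N_n$, and the map is bijective if $|\Sigma|=N_n$. The same holds for saddles.
\end{lem}
\begin{proof}
For $p=(x,y)$ and $q=(x',y')$, write
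\begin{align*}
P(p)-P(q)&=P_1\cdot(x-x')+P_2\cdot(y-y'),\\
Q(p)-Q(q)&=Q_1\cdot(x-x')+Q_2\cdot(y-y'),
\end{align*}
where $P_i,Q_i$ are polynomials in $(p,q)$ of total degree at most $n-1$. Let $\Delta=P_1Q_2-P_2Q_1$. Then $\Delta(p,p)=J(p)$. If $p\neq q$ are zeros of the field, then the matrix with determinant $\Delta(p,q)$ kills $p-q$, so $\Delta(p,q)=0$.

Suppose that $c\in\R^\Sigma$ satisfies $\sum_p c_ph(p)=0$ for all $h\in\mc{P}_{n-1}$. Since $\Delta$ has total degree at most $2n-2$, each of its monomials has degree at most $n-1$ in $p$ or in $q$. Hence
\[0=\sum_{p,q\in\Sigma}c_pc_q\Delta(p,q)=\sum_{p\in\Sigma}J(p)c_p^2.\]
The numbers $J(p)$ are non-zero and have the same sign, so $c=0$.
\end{proof}

\begin{prop}\label{prop:weak upper}
For $n\geq 2$, a field of degree at most $n$ has at most $N_n-1$ weak foci.
\end{prop}
\begin{proof}
Suppose that there are $N_n$ weak foci. The divergence $P_x+Q_y\in\mc{P}_{n-1}$ vanishes at each of them, so it is zero by Lemma~\ref{lem:interpolation}. Thus the field is Hamiltonian, and its weak foci are non-degenerate extrema of the Hamiltonian. These persist when the Hamiltonian is perturbed to a generic polynomial of degree $n+1$. But by~\cite{CGM93b}, a Hamiltonian field of degree $n$ has at most $\lfloor(n^2+1)/2\rfloor<N_n$ centers.
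\end{proof}

\section{Pencils with real singular points}\label{sec:pencils}
In this section, we construct the fields that will be perturbed in Section~\ref{sec:nonodes}. Let $d\geq 1$ and $k=2d-2$. Given $f,g\in\mc{P}_d$, the field
\[Y=(fg_y-gf_y,\ gf_x-fg_x)\]
has degree at most $k+1$ and is tangent to the pencil spanned by $f$ and $g$.

\begin{lem}\label{lem:pencil zeros}
At each zero of $Y$, the matrix $\mathrm{d}Y$ is scalar or has trace zero.
\end{lem}
\begin{proof}
Where $f=g=0$, we have $\mathrm{d}Y=(f_xg_y-f_yg_x)I$. At any other zero, the relation $f\nabla g=g\nabla f$ shows that the gradients are dependent. Hence $\tr\mathrm{d}Y=2(f_xg_y-f_yg_x)$ vanishes there.
\end{proof}

Let $F(u,w)=w^df$ and $G(u,w)=w^dg$, and put
\[\mc{D}=FG_u-GF_u,\qquad\mc{E}=FG_w-GF_w.\]
Using $\partial_y=w\partial_u$ and $x\partial_x+y\partial_y=-w\partial_w$, one finds that the polynomials of Equation~\ref{eq:AB} for $Y$, with $m=k+1$, are
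\begin{align}\label{eq:pencil AB}
A=w\mc{E},\qquad B=\mc{D}.
\end{align}
So the zeros of $Y$ in the chart are given by $\mc{E}=\mc{D}=0$. By Equation~\ref{eq:trdet}, the sign of $J$ at such a zero is the sign of $\mc{E}_w\mc{D}_u-\mc{E}_u\mc{D}_w$. We write $D(u)=\mc{D}(u,0)$ and $E(u)=\mc{E}(u,0)$.

\begin{defn}
The pair $(f,g)$ is {\it admissible of degree $d$} if the following hold.
\begin{enumerate}[(i)]
\item The field $Y$ has $k^2+k+1$ non-degenerate real zeros, of which $(k^2+k+2)/2$ are antisaddles.
\item The polynomial $D$ has degree $k$ and real roots $r_1<\cdots<r_k$.
\item The numbers $E(r_1),\ldots,E(r_k)$ are non-zero and alternate in sign.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:pencil}
Admissible pairs exist in every degree $d\geq 1$.
\end{prop}
\begin{proof}
For $d=1$, take $(f,g)=(x,y)$, so that $Y=(x,y)$ and $D=1$. Now let $(f,g)$ be admissible of degree $d$. We will add small homogeneous terms of degree $d+1$.

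{\it Step 1: choice of the new terms.} Put $f_0=F(u,0)$ and $g_0=G(u,0)$, so that $D=f_0g_0'-g_0f_0'$. By (ii), one of $f_0,g_0$ has degree $d$. They are coprime, since a common root would be a multiple root of $D$.

The points $r_i$ cut $\R$ into $k+1$ open intervals. Let $W$ be a polynomial of degree $k+3=2d+1$ with three simple roots in one of these intervals and one simple root in each of the others. Then the signs of $W$ at $-\infty,r_1,\ldots,r_k,+\infty$ alternate. By (iii), we may choose the sign of $W$ so that $W(r_i)E(r_i)<0$ for all $i$. By the previous paragraph, there are polynomials $a_0,b_0$ of degree at most $d+1$ with $a_0g_0-b_0f_0=W$.

Let $c_D$ and $c_W$ be the leading coefficients of $D$ and $W$, and let $\sigma=\pm 1$ be the sign of $c_Dc_W$. For $\delta>0$, set
\[a=\sigma f_0+\delta a_0,\qquad b=\sigma g_0+\delta b_0,\qquad D_1=ab'-ba'.\]
Then $ag_0-bf_0=\delta W$. The polynomial $D_1=D+O(\delta)$ has degree at most $k+2$, and its coefficient of $u^{k+2}$ is $-\sigma\delta c_W+O(\delta^2)$. Therefore
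\[\delta^{k/2}D_1(z/\sqrt{\delta})\longrightarrow z^k(c_D-\sigma c_Wz^2)\qquad\text{as }\delta\to 0.\]
It follows that $D_1$ has $k+2$ simple real roots, which tend to $-\infty,r_1,\ldots,r_k,+\infty$. Fix $\delta$ so small that the values of $W$ at these roots are non-zero and alternate in sign.

For $\eps>0$, let
\[\tilde f=f+\eps x^{d+1}a(y/x),\qquad\tilde g=g+\eps x^{d+1}b(y/x).\]
We mark the objects attached to this pair with a tilde. Then $\tilde F=wF+\eps a$ and $\tilde G=wG+\eps b$, so
\begin{align*}
\tilde{\mc{E}}&=w^2\mc{E}+\eps(aG-bF)+\eps w(aG_w-bF_w),\\
\tilde{\mc{D}}&=w^2\mc{D}+\eps w(Fb'+aG_u-Ga'-bF_u)+\eps^2D_1.
\end{align*}
In particular $\tilde D=\eps^2D_1$ and $\tilde E=\eps\delta W$, so the new pair satisfies (ii) and (iii). For small $\eps$, the $k^2+k+1$ zeros of $Y$ persist as zeros of $\tilde Y$. We find the others at two further scales.

{\it Step 2: zeros with $w$ of order $\sqrt{\eps}$.} Put $w=\sqrt{\eps}\,v$. As $\eps\to 0$,
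\[(\tilde{\mc{E}}/\eps,\ \tilde{\mc{D}}/\eps)\longrightarrow(v^2E+\delta W,\ v^2D).\]
For each $i$, the limit vanishes at the two real points with $u=r_i$ and $v^2=-\delta W(r_i)/E(r_i)$. Its Jacobian determinant there is $-2v^3E(r_i)D'(r_i)$, which is non-zero and odd in $v$. This gives $k$ saddles and $k$ antisaddles of $\tilde Y$.

{\it Step 3: zeros with $w$ of order $\eps$.} Put $w=\eps v$. Then $(\tilde{\mc{E}}/\eps,\tilde{\mc{D}}/\eps^2)\to(\delta W,\Phi)$, where
\[\Phi(u,v)=(vf_0+a)(vg_0'+b')-(vg_0+b)(vf_0'+a').\]
Fix a root $u$ of $W$. At this root, $(a,b)=-v_0(f_0,g_0)$ for some $v_0\in\R$. Differentiating $ag_0-bf_0=\delta W$ gives $f_0b'-g_0a'=-v_0D-\delta W'$ there, so
\[\Phi(u,v)=(v-v_0)\big((v-v_0)D(u)-\delta W'(u)\big).\]
Since $D(u)W'(u)\neq 0$, this quadratic has two distinct real roots. They are non-zero because $\Phi(u,0)=D_1(u)\neq 0$. The Jacobian determinant $\delta W'\Phi_v$ of the limit has opposite signs at the two roots. This gives $k+3$ saddles and $k+3$ antisaddles of $\tilde Y$.

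We have added $2k+3$ zeros of each kind. Since $k^2+k+1+2(2k+3)=(k+2)^2+(k+2)+1$, the new pair satisfies (i).
\end{proof}

\section{Fields without nodes}\label{sec:nonodes}
Theorems~\ref{thm:foci} and~\ref{thm:coexist} will follow from the next statement, which we prove separately in odd and in even degree.

\begin{prop}\label{prop:nonodes}
Let $n\geq 1$ with $n\neq 2$, and let $0\leq j\leq n$. There is a field of degree $n$ with $n^2$ non-degenerate real zeros, of which $n(n-1)/2+j$ are foci and the rest are saddles.
\end{prop}

In both cases, we take the field $Y$ of an admissible pair, form a perturbation $X=Y+\eps Z$, and pass to $X^\theta$ with $\theta=\eps^{3/4}$. For small $\eps$, the $k^2+k+1$ zeros of $Y$ give zeros of $X$, which we call the {\it inner} zeros. Of these, $(k^2+k+2)/2$ are antisaddles. Every inner antisaddle is a focus of $X^\theta$. Indeed, by Lemma~\ref{lem:pencil zeros} it comes either from a weak focus of $Y$, whose eigenvalues remain non-real, or from a zero with scalar linear part, to which Lemma~\ref{lem:rotation}(a) applies.

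\subsection{Odd degree}\label{sec:odd}
Let $n=k+1$. For $j=0$, let $H$ be a product of $n+1$ affine functions defining lines in general position. The $N_n$ intersection points are saddles of $(H_y,-H_x)$. Each of the $n(n-1)/2$ bounded regions contains a non-degenerate extremum of $H$, since $\log|H|$ has negative definite Hessian there. These extrema are weak foci, and we have found $n^2$ zeros.

Now let $1\leq j\leq n$. Choose a polynomial $T(u)$ of degree at most $n$ such that $T(r_i)D'(r_i)$ is negative for $j-1$ indices $i$ and positive for the others. Let $Z=(0,x^nT(y/x))$. By Equation~\ref{eq:pencil AB}, the polynomials attached to $X$, with $m=n$, are
\[A=w\mc{E}+\eps T,\qquad B=\mc{D}.\]
With $w=\eps v$, we have $(A/\eps,B)\to(vE+T,D)$. The limit has a non-degenerate zero at $u=r_i$, $v=-T(r_i)/E(r_i)\neq 0$ for each $i$. This gives $k$ further zeros of $X$, for a total of $n^2$.

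At such a zero, the matrix $M=w^k\mathrm{d}X$ is bounded, because the entries of $\mathrm{d}X$ have degree at most $k$. Equation~\ref{eq:trdet} gives
\[\tr M=O(\eps),\qquad\det M=-\eps T(r_i)D'(r_i)+O(\eps^2).\]
Thus $j-1$ of the new zeros are antisaddles, and these are foci of $X^\theta$ by Lemma~\ref{lem:rotation}(c). The total number of antisaddles is $(k^2+k+2)/2+j-1=n(n-1)/2+j$. This proves Proposition~\ref{prop:nonodes} for odd $n$.

\subsection{Even degree}
Let $n=k+2\geq 4$. This time some of the new zeros will be close to nodes with a non-trivial Jordan block. Such a node becomes a focus under small rotations in only one direction, and we must arrange that this direction is the same for all of them.

Let $\lambda_i=1$ for $1\leq i\leq j$ and $\lambda_i=-1/(2n)$ for $j<i\leq n$. Note that $\Lambda:=\sum_i\lambda_i>-1$.

\begin{lem}\label{lem:roots}
There are distinct real numbers $u_1,\ldots,u_n$, none of them a root of $D$, such that each interval $(r_i,r_{i+1})$ contains exactly one of them and
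\[L_i:=\sum_{l=1}^k\frac{1}{u_i-r_l}-\sum_{l\neq i}\frac{1+\lambda_l}{u_i-u_l}>0\qquad\text{for all }i\leq j.\]
\end{lem}
\begin{proof}
We take $u_i=r_i+\eta$ for $i\leq k$, and $u_{k+2}<u_{k+1}<r_1-1$. For $i\leq k$, we have $L_i=1/\eta+O(1)$ uniformly in $u_{k+1}$ and $u_{k+2}$. So we can fix a small $\eta>0$ for which $L_1,\ldots,L_k>0$. This suffices if $j\leq k$.

Suppose that $j>k$, so that $\lambda_1=\cdots=\lambda_{k+1}=1$. As $u_{k+1}\to-\infty$, the terms of $L_{k+1}$ that do not involve $u_{k+2}$ have sum asymptotic to $-k/u_{k+1}$, which is positive because $k>0$. Fix $u_{k+1}$ so that this sum is positive. As $u_{k+2}\to-\infty$, the remaining term of $L_{k+1}$ tends to zero, and $L_{k+2}$ is asymptotic to $-(k+2)/u_{k+2}>0$.
\end{proof}

Let $T=\pm\prod_i(u-u_i)$. The numbers $T(r_i)$ alternate in sign, so we may choose the sign such that $T(r_i)E(r_i)<0$ for all $i$. Define
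\[S=T\cdot\sum_{i=1}^n\frac{\lambda_i}{u-u_i},\qquad Z=\big(x^nS(u),\ x^n(T(u)+uS(u))\big).\]
Then $Z$ is a homogeneous polynomial field of degree $n$. The polynomials attached to $X=Y+\eps Z$, with $m=n$, are
\[A=w^2\mc{E}+\eps T,\qquad B=w\mc{D}+\eps S.\]

\begin{lem}\label{lem:middle}
For small $\eps$, the field $X^\theta$ has $k$ saddles and $k$ foci at distance of order $\eps^{-1/2}$ from the origin.
\end{lem}
\begin{proof}
With $w=\sqrt{\eps}\,v$, we have $(A/\eps,B/\sqrt{\eps})\to(v^2E+T,vD)$. For each $i$, the limit has two non-degenerate zeros, given by $u=r_i$ and $v^2=-T(r_i)/E(r_i)$. At the corresponding zeros of $X$ we have $u=r_i+O(\sqrt{\eps})$, and hence
\begin{align*}
A_u&=O(\eps),& A_w&=2wE(r_i)+O(\eps),\\
B_u&=wD'(r_i)+O(\eps),& B_w&=O(\sqrt{\eps}).
\end{align*}
The matrix $M=w^k\mathrm{d}X$ is bounded, since $w^k\mathrm{d}Y=O(1)$ and $\eps w^k\mathrm{d}Z=O(\eps/|w|)$. As $m-1=k+1$, Equation~\ref{eq:trdet} gives
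\[\tr M=O(\sqrt{\eps}),\qquad\det M=2wE(r_i)D'(r_i)+O(\eps).\]
So one zero of each pair is a saddle. At the other, $\det M$ is positive of order $\sqrt{\eps}$, and Lemma~\ref{lem:rotation}(c) applies.
\end{proof}

\begin{lem}\label{lem:outer}
For small $\eps$, the field $X^\theta$ has $n+1-j$ saddles and $j$ foci at distance of order $\eps^{-1}$ from the origin.
\end{lem}
\begin{proof}
By Equation~\ref{eq:pencil AB}, the homogeneous part of $Y$ of degree $k+1$ is $x^kD(u)\cdot(x,y)$. Hence
\[\eps^{k+1}X(x/\eps,y/\eps)=V+O(\eps),\qquad V=x^kD(u)\cdot(x,y)+Z.\]
Each non-degenerate zero of $V$ thus gives a zero of $X$ at which $\mathrm{d}X$ is a multiple of $\mathrm{d}V+O(\eps)$. In the coordinates $(x,u)$, the field $V$ reads
\[\dot x=x^{k+1}\big(D(u)+xS(u)\big),\qquad\dot u=x^{k+1}T(u).\]
Since $S(u_i)=\lambda_iT'(u_i)\neq 0$, there is a zero at $u=u_i$, $x=-D(u_i)/S(u_i)\neq 0$ for each $i$. Its linear part is triangular, with non-zero eigenvalues of ratio $\lambda_i$. For $i>j$, it is a saddle.

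For $i\leq j$, we have $D'/D-S'/S=L_i$ at $u_i$, so the linear part is
\[x^{k+1}S(u_i)\begin{pmatrix}1&-xL_i\\0&1\end{pmatrix}.\]
In the coordinates $(x,y)$, this becomes a multiple of $I+K$, where
\[K=L_i\begin{pmatrix}u_i&-1\\u_i^2&-u_i\end{pmatrix},\qquad\rot K=L_i(1+u_i^2)>0.\]
By Lemma~\ref{lem:rotation}(b), we obtain a focus of $X^\theta$.

Finally, let $c_D$ and $c_T$ be the leading coefficients of $D$ and $T$. The line $x=0$ is invariant under $V$, and on it $\dot y=y^{k+1}(c_D+(1+\Lambda)c_Ty)$. At the zero $y=-c_D/((1+\Lambda)c_T)$, the eigenvalue along the line is $(1+\Lambda)c_Ty^{k+1}$. The other eigenvalue is $c_Dy^k+\Lambda c_Ty^{k+1}=-c_Ty^{k+1}$. Since $1+\Lambda>0$, this zero is a saddle.
\end{proof}

Together with the inner zeros, Lemmas~\ref{lem:middle} and~\ref{lem:outer} give $(k^2+k+1)+2k+(k+3)=n^2$ zeros of $X^\theta$. Of these, $(k^2+k+2)/2+k+j=n(n-1)/2+j$ are foci, and the rest are saddles. This completes the proof of Proposition~\ref{prop:nonodes}.

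\subsection{Trading foci for nodes}
It remains to turn the foci into nodes one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:coexist}]
Since $s+\nu+\varphi=n^2$, the inequality $|\nu+\varphi-s|\leq n$ says that $s\leq N_n$ and $\nu+\varphi\leq N_n$. It is therefore necessary by Lemma~\ref{lem:interpolation}. Conversely, if it holds, then Proposition~\ref{prop:nonodes} gives a field $X=(P,Q)$ with $s$ saddles and $\nu+\varphi$ foci.

For $0<\tau\leq 1$, the field $(P,\tau Q)$ has the same saddles and antisaddles as $X$. An antisaddle $p$ is a focus of this field exactly when
\[\Delta_p(\tau)=\big(P_x(p)+\tau Q_y(p)\big)^2-4\tau J(p)\]
is negative. We claim that after a small perturbation of $X$, we have $P_x(p)\neq 0$ for all $p$, and no two of the polynomials $\Delta_p$ have a common root.

For a pair $p\neq q$, these conditions hold outside the zero set of a non-zero polynomial in the entries of $\mathrm{d}X(p)$ and $\mathrm{d}X(q)$. Indeed, the relevant resultant is non-zero for the matrices $I$ and $\operatorname{diag}(2,1)$. Let $\ell$ be an affine function with $\ell(q)=0\neq\ell(p)$. Since $n\geq 3$, we may add to $X$ the product of $\ell^2$ with any affine field vanishing at $p$. This keeps $p$ and $q$ as zeros, fixes $\mathrm{d}X(q)$, and changes $\mathrm{d}X(p)$ arbitrarily. The same holds with $p$ and $q$ exchanged. The conditions for the pair $p,q$ therefore hold on an open dense set of fields near $X$. There are finitely many pairs, so the claim follows.

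Now $\Delta_p(1)<0<\Delta_p(0)$ for every antisaddle $p$. As $\tau$ decreases from $1$ towards $0$, the number of foci goes from $\nu+\varphi$ to $0$, changing by at most one at each of finitely many values of $\tau$. It thus equals $\varphi$ on some open interval. Each trace $P_x(p)+\tau Q_y(p)$ vanishes for at most one $\tau$, so we may choose $\tau$ in this interval with all foci strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foci}]
The upper bound is Lemma~\ref{lem:interpolation}. For $n=1$, it is attained by $(x-y,x+y)$. For $n\geq 3$, apply Theorem~\ref{thm:coexist} with $(s,\nu,\varphi)=(n^2-N_n,0,N_n)$.
\end{proof}

\section{Weak foci}\label{sec:weak}
The fields of Theorem~\ref{thm:weak} will be close to $(P,\eps Q)$ with $\eps$ small. The trace of such a field is nearly $P_x$, so we look for antisaddles at which $P_x$ vanishes. Call a point a {\it fold} of $P$ if $P=P_x=0$ and $P_yP_{xx}\neq 0$ there. A fold is a non-degenerate zero of $(P,P_x)$, so folds persist under small perturbations of $P$.

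\begin{defn}
A pair $P,Q\in\mc{P}_n$ is {\it folded of degree $n$} if there are a set $\Sigma$ of $N_n$ common zeros with $J>0$, a point $p\in\Sigma$, and a non-horizontal line $\ell$ through $p$ such that the following hold.
\begin{enumerate}[(i)]
\item Every point of $\Sigma\setminus\{p\}$ is a fold of $P$.
\item The restriction of $P$ to $\ell$ has $n$ simple real zeros, and $P_x\neq 0$ at each of them.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:folded}
Folded pairs exist in every degree $n\geq 1$.
\end{prop}
\begin{proof}
For $n=1$, take $P=x+y$, $Q=-x$, and $\ell=\{x=0\}$. Now let $(P,Q)$ be folded of degree $n$. We regard $P$ and $Q$ as functions on the plane. The definition is preserved by affine changes of coordinates that preserve the horizontal direction, provided that we change the sign of $Q$ when the orientation is reversed. It is also preserved when $Q$ is replaced by $cQ+c'P$ with $c>0$. We may thus assume that $p$ is the origin, that $\ell=\{x=0\}$, and that the linear parts of $P$ and $Q$ at the origin are $x+y$ and $-x$.

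Let $(0,y_i)$, for $0\leq i\leq n-1$, be the zeros of $P$ on $\ell$, with $y_0=0$. The numbers $a_i=P_x(0,y_i)$ and $b_i=P_y(0,y_i)$ are non-zero, and $a_0=b_0=1$. Fix $\beta$ close to $6$ such that
\[m_i:=Q(0,y_i)+\beta y_ia_i\neq 0\qquad\text{for }1\leq i\leq n-1.\]
For small $t>0$, we define elements of $\mc{P}_{n+1}$ by
\begin{align*}
\tilde P&=xP+t^2P_x,\\
\tilde Q&=xQ+\beta yP+x^2h+t\big(C(y)+c_1x\big)+t^2c_0.
\end{align*}
Here $h\in\mc{P}_{n-1}$ vanishes at the origin, and $C$ is the polynomial of degree at most $n$ with $C(0)=0$, $C'(0)=5$, and $C(y_i)=\gamma_i$ for $i\geq 1$. The unknowns $h,\gamma_1,\ldots,\gamma_{n-1},c_0,c_1$ range over a space of dimension $N_n+n=N_{n+1}-1$.

{\it Step 1: folds of $\tilde P$.} Each point of $\Sigma\setminus\{p\}$ lies off $\ell$ by (ii), so it is a fold of $xP$ and persists as a fold of $\tilde P$. Near $(0,y_i)$, put $(x,y)=(t\xi,y_i+t\eta)$. As $t\to 0$,
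\[\tilde P/t^2\longrightarrow\Pi_i=\xi(a_i\xi+b_i\eta)+a_i.\]
The polynomial $\Pi_i$ has the two folds $\pm(1,-2a_i/b_i)$, and these also give folds of $\tilde P$.

We select $N_{n+1}-1$ folds of $\tilde P$: the $N_n-1$ folds near $\Sigma\setminus\{p\}$, both folds near the origin, and for each $i\geq 1$ the fold near $(0,y_i)$ at which $b_im_i\xi<0$.

{\it Step 2: choice of $\tilde Q$.} We require $\tilde Q$ to vanish at the selected folds. This is a square system of linear equations in the unknowns. At the fold near $q\in\Sigma\setminus\{p\}$, the value of $\tilde Q$ tends to $x(q)^2h(q)$. In the coordinates $(\xi,\eta)$ near $(0,y_i)$, we have
\begin{align*}
\tilde Q/t&\longrightarrow\Theta_i=m_i\xi+\beta y_ib_i\eta+\gamma_i&&(i\geq 1),\\
\tilde Q/t^2&\longrightarrow\Theta_0=-\xi^2+\beta\eta(\xi+\eta)+5\eta+c_1\xi+c_0&&(i=0).
\end{align*}
After dividing the equations by these powers of $t$, the system therefore has a limit as $t\to 0$, and this limit has a unique solution. Indeed, $h$ must vanish on all of $\Sigma$, so $h=0$ by Lemma~\ref{lem:interpolation}. Each $\gamma_i$ is determined by one equation, and the equations $\Theta_0(\pm(1,-2))=0$ give $c_1=10$ and $c_0=1-2\beta$. Hence the system has a unique solution for small $t$, which converges to this one. We use it to define $\tilde Q$.

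{\it Step 3: signs of the Jacobian.} At the fold near $q\in\Sigma\setminus\{p\}$, the Jacobian determinant of $(\tilde P,\tilde Q)$ tends to $x(q)^2J(q)>0$. For $i\geq 1$, the Jacobian determinant of $(\Pi_i,\Theta_i)$ at the selected fold is $-b_im_i\xi>0$.

The hyperbola $\Pi_0=0$ is the graph $\eta=-\xi-1/\xi$, and on it
\[\Theta_0=-\frac{(\xi^2-1)(\xi^2-5\xi+\beta)}{\xi^2}.\]
Along the hyperbola, the Jacobian determinant of $(\Pi_0,\Theta_0)$ is $-\xi$ times the derivative of this function. For $\beta=6$, the zeros are $\xi=-1,1,2,3$, and the signs of the determinant are $+,+,-,+$. So for $\beta$ close to $6$, the determinant is positive at both folds and at a third zero $z$, with $\xi$ close to $3$. Let $\tilde p$ be the corresponding zero of $(\tilde P,\tilde Q)$. The selected folds and $\tilde p$ form a set of $N_{n+1}$ common zeros with positive Jacobian determinant, and (i) holds.

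{\it Step 4: the new line.} Fix a small $\kappa\neq 0$. The restriction of $xP$ to the line $x=\kappa y$ has a simple zero near each $(0,y_i)$ with $i\geq 1$, and $(xP)_x=xP_x\neq 0$ there. For all but finitely many $\kappa$, the line through $z$ with direction $(\kappa,1)$ meets the hyperbola $\Pi_0=0$ in two distinct points, neither of which is a fold. Choose $\kappa$ accordingly, and let $\tilde\ell$ be the line through $\tilde p$ with direction $(\kappa,1)$. For small $t$, the restriction of $\tilde P$ to $\tilde\ell$ has $(n-1)+2$ simple real zeros, and $\tilde P_x\neq 0$ at each. This is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The upper bound is Proposition~\ref{prop:weak upper}. Let $(P,Q)$ be folded of degree $n$. For small $h\in\mc{P}_{n-1}$, each $q\in\Sigma\setminus\{p\}$ persists as a zero $q(h)$ of $(P,Q+h)$. The trace of the field $(P,\eps(Q+h))$ at this zero is
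\[\Psi_q(h,\eps)=\big(P_x+\eps(Q_y+h_y)\big)(q(h)),\]
and $\Psi_q(0,0)=0$. Since $P_x(q)=0$, we have $J(q)=-P_y(q)Q_x(q)$, so $Q_x(q)\neq 0$. To first order, $q(h)=q-(h(q)/Q_x(q),0)$. The derivative of $\Psi_q$ with respect to $h$ at $(0,0)$ is thus
\[h\longmapsto-\frac{P_{xx}(q)}{Q_x(q)}\,h(q).\]
By Lemma~\ref{lem:interpolation}, these $N_n-1$ linear forms are independent. The implicit function theorem gives $h_\eps\to 0$ such that $\Psi_q(h_\eps,\eps)=0$ for all $q\in\Sigma\setminus\{p\}$. For small $\eps>0$, the field $(P,\eps(Q+h_\eps))$ has trace zero and positive Jacobian determinant at each $q(h_\eps)$. These are $N_n-1$ weak foci.
\end{proof}

\section{Specializations to low degrees}\label{sec:examples}
The following table compares our results with the Hamiltonian count.
\[\begin{array}{l|ccccc}
n&2&3&4&5&6\\\hline
\text{centers of Hamiltonian fields}&2&5&8&13&18\\
\text{weak foci}&2&5&9&14&20\\
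\text{foci}&2&6&10&15&21
\end{array}\]
The analog of Theorem~\ref{thm:classical}(b) first fails in degree three, where the method of Section~\ref{sec:odd} gives a short formula.

\begin{ex}
Let $f=y^2-x-3$ and $g=x^2-y-3$, and consider the cubic field
\[X=\big((1-\eps y)f+2yg,\ \ 2xf+(1-\eps x)g\big).\]
We claim that $X^\theta$ has six foci when $\eps>0$ is small and $\theta=\eps^{3/4}$.

The two parabolas meet at $(1,-2)$, at $(-2,1)$, and at the two points with $x=y=(1\pm\sqrt{13})/2$. At each of these, $\mathrm{d}X=(4xy-1)I+O(\eps)$ and $4xy\neq 1$. Lemma~\ref{lem:rotation}(a) gives four foci.

In the chart at infinity, we have $F=u^2-w-3w^2$ and $G=1-uw-3w^2$, and
\[B=(w-\eps u)F+2uG,\qquad A=2F+(w-\eps)G-uB.\]
These polynomials have a common zero with $u=O(\eps^2)$ and $w=-\eps+O(\eps^2)$. By Equation~\ref{eq:trdet}, the bounded matrix $w^2\mathrm{d}X$ has trace $O(\eps)$ and determinant $2\eps+O(\eps^2)$ there. Since $X$ is symmetric under exchanging $x$ and $y$, the mirror image of this zero satisfies the same estimates. Lemma~\ref{lem:rotation}(c) gives the remaining two foci.
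\end{ex}

\end{document}
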